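\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\hat{p}}
\newcommand{\eb}{\bar{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBh}{\hat{\mathcal{B}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cLh}{\hat{\mathcal{L}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fAz}{\mathfrak{A}_z}
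\newcommand{\fAn}{\mathfrak{A}_n}
\newcommand{\fDz}{\mathfrak{D}_z}
\newcommand{\fDn}{\mathfrak{D}_n}

\begin{document}

\title[Askey-Wilson extensions via interpolation]{Bispectral extensions of the Askey-Wilson polynomials via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Iliev states that certain Casorati determinants built from the Askey-Wilson polynomials are eigenfunctions of two explicitly described commutative algebras, one of difference operators in the degree and one of $q$-difference operators in the variable. We give a short and self-contained proof. Both spectral equations are obtained by interpolating the Askey-Wilson polynomials, as a sequence in the degree, by elements of the kernel of the Casoratian. The argument treats determinants of all sizes at once and expresses the $q$-difference operators through second-order Askey-Wilson operators.
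\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The study of polynomial eigenfunctions of differential operators goes back to Bochner \cite{Bo}, who settled the case of order two, and to Krall \cite{Kr}, who asked for the orthogonal ones in arbitrary order; see \cite{CS} for a recent solution. Since orthogonal polynomials also obey a recurrence in the degree, Krall's question is an instance of the bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}. From this point of view, large families of examples were produced by Darboux transformations of the Laguerre, Jacobi and Askey-Wilson recurrence operators \cite{GHH,GY,HI}.

Building on his work in the Jacobi and Laguerre cases \cite{I2,I3}, Iliev \cite{I} proved a general theorem at the Askey-Wilson level. It concerns polynomials $\ph_n$ given by a Casorati determinant of size $k+1$. Its harder half says that a polynomial in the (shifted) Askey-Wilson eigenvalue is the eigenvalue of a $q$-difference operator on $\ph_n$ as soon as its first difference is divisible by a $k\times k$ minor of this determinant. The proof starts from a discrete version of a Wronskian lemma of Reach \cite{R}. The resulting determinants are expanded, their terms are shifted and matched in pairs, and a further lemma turns each pair into a $q$-difference operator. The matching depends on the parity of $k$, and the signs depend on $k$ modulo $4$.

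A second approach uses the $\mathcal D$-operators of Dur\'an \cite{D,AD}. Dur\'an and de la Iglesia \cite[Theorem 3.2]{DI1}, \cite[Theorem 3.1]{DI2} write down an operator whose coefficients are alternating sums of minors, and verify the eigenvalue equation by a computation with determinants. Their theorem in \cite{DI2} has three polynomiality hypotheses, which are then checked separately, for the Hahn polynomials in \cite{DI2} and for the Jacobi polynomials in \cite{DI3}.

Our purpose is to prove Iliev's theorem, in full, without these computations. Let $P_n$ be the suitably normalized Askey-Wilson polynomials, and let $\cQ$ be the Casoratian operator with $\ph_n=(\cQ P)_n$. Let $\Pi_s$ be the sequence in the kernel of $\cQ$ which agrees with $P$ at the $k$ indices $s-k+1,\dots,s$. For any numbers $h_n$, the linear map
\begin{equation}\label{1.1}
P_n\longmapsto h_nP_n-\sum_{s=0}^{n-1}(h_{s+1}-h_s)\,\Pi_s(n)
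\end{equation}
has $\ph_n$ as an eigenvector with eigenvalue $h_n$, by a telescoping sum. To recognize \eqref{1.1} as a $q$-difference operator, one needs its coefficients to be odd under a reflection of the index. They are entries of an inverse matrix whose rows the reflection merely relabels, so there are no signs to follow and no cases to distinguish.

Several ingredients are borrowed. Like Reach's lemma, formula \eqref{1.1} is a form of variation of constants. The reflection was used in \cite{GY,I}. The operator \eqref{5.4} has the shape found by Dur\'an and de la Iglesia \cite[(3.11)]{DI2}, and the functions $u^{(j)}$ in \eqref{5.2} are the analogs of their functions $M_h$. The contribution of this paper is the proof by interpolation. The only results we quote are the symmetry, the recurrence and the second-order equation of the Askey-Wilson polynomials.

Section \ref{se2} recalls these facts and derives one consequence. The theorem is stated in Section \ref{se3}. The equations in $n$ and in $z$ are proved in Sections \ref{se4} and \ref{se5}, and Section \ref{se6} contains an example and two remarks.

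\section{Notations}\label{se2}

Fix $0<q<1$. We write $(t;q)_n=\prod_{i=0}^{n-1}(1-tq^i)$ for $n\in\Nset_0\cup\{\infty\}$, and $(t_1,\dots,t_j;q)_n$ for a product of such symbols. When an index is regarded as a complex variable $\ga$, we use the meromorphic extension $(t;q)_\ga=(t;q)_\infty/(tq^\ga;q)_\infty$. Let $E_ny_n=y_{n+1}$ and $D_zg(z)=g(qz)$. A difference operator is a finite sum $\sum_iM^{(i)}_nE_n^i$ acting on sequences indexed by $\Nset_0$, terms with negative index being omitted. A $q$-difference operator is a finite sum $\sum_ib_i(z)D_z^i$ with rational coefficients.

For nonzero $a,b,c,d$ and $x=\frac12(z+\frac1z)$, the Askey-Wilson polynomials $p_n=p_n(x;a,b,c,d)$ are
\begin{equation}\label{2.1}
p_n=\sum_{m=0}^n\frac{q^m(q^{-n},abcdq^{n-1};q)_m\,(abq^m,acq^m,adq^m;q)_{n-m}}{a^n\,(q;q)_m}\,(az,a/z;q)_m ,
\end{equation}
and $p_n=0$ for $n<0$. We need the following three facts from \cite{AW}; see also \cite[Section 14.1]{KLS}. First, $p_n$ is symmetric in $a,b,c,d$. Second, $\cL_np_n=2xp_n$, where $\cL_n=A_nE_n+B_n\Id+C_nE_n^{-1}$,
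\begin{equation}\label{2.2}
\begin{split}
A_n&=\frac{1-abcdq^{n-1}}{(1-abcdq^{2n-1})(1-abcdq^{2n})},\\
C_n&=\frac{(1-q^n)\prod_{t\in\{ab,ac,ad,bc,bd,cd\}}(1-tq^{n-1})}{(1-abcdq^{2n-2})(1-abcdq^{2n-1})},
\end{split}
\end{equation}
and $B_n$ is a polynomial in $q^n$ divided by $(1-abcdq^{2n-2})(1-abcdq^{2n})$. Third,
\begin{equation}\label{2.3}
\cB p_n=\la_np_n,\qquad \la_n=(q^{-n}-1)(1-abcdq^{n-1}),
\end{equation}
where $\cB=\cB(a,b,c,d)=A(z)(D_z-\Id)+A(1/z)(D_z^{-1}-\Id)$ and
$$A(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}.$$

Put
\begin{equation}\label{2.4}
\xi^a_n=\frac{q^n(abcd/q;q)_n}{a^n(bc,bd,cd,q;q)_n},
\end{equation}
and define $\xi^b_n,\xi^c_n,\xi^d_n$ by permuting the parameters. As is implicit in \cite{I}, we assume that for $n\in\Nset_0$ no denominator vanishes in \eqref{2.2} or in any of the $\xi^\ell_n$ that we use. Then $\deg p_n=n$ and $\xi_n^\ell\ne0$ for $n\in\Nset_0$.

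For $\ell\in\{a,b,c,d\}$, let $\cB^{[\ell]}$ be the operator $\cB$ with the parameter $\ell$ replaced by $\ell/q$. Its eigenvalues
$$\mu_n=(q^{-n}-1)(1-abcdq^{n-2})$$
do not depend on $\ell$. The next lemma plays the role of \cite[(2.11)]{I}.

\begin{Lemma}\label{le2.1}
For $\ell\in\{a,b,c,d\}$ and $n\in\Nset_0$,
\begin{equation}\label{2.5}
\cB^{[\ell]}\,\xi^\ell_np_n=\mu_n\,\xi^\ell_np_n-\sum_{m=0}^{n-1}(\mu_{m+1}-\mu_m)\,\xi^\ell_mp_m .
\end{equation}
\end{Lemma}

\begin{proof}
By symmetry and continuity we may take $\ell=a$ and generic parameters. We use the classical connection formula
\begin{equation}\label{2.6}
\xi^a_np_n-\xi^a_{n-1}p_{n-1}=\frac{1-abcdq^{2n-2}}{1-abcdq^{n-2}}\,\xi^a_n\,p_n(x;a/q,b,c,d),\qquad n\geq1.
\end{equation}
To check it, interchange $a$ and $b$ in \eqref{2.1} and let $\pi_{n,m}$ be the coefficient of $(bz,b/z;q)_m$ in $p_n$. For $0\le m\le n$,
\begin{align*}
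1-\frac{\xi^a_{n-1}\pi_{n-1,m}}{\xi^a_n\pi_{n,m}}
&=1-\frac{abq^{m-1}(1-cdq^{n-1})(1-q^{n-m})}{(1-abq^{n-1})(1-abcdq^{n+m-2})}\\
&=\frac{1-abcdq^{2n-2}}{1-abcdq^{n-2}}\cdot
\frac{(1-abq^{m-1})(1-abcdq^{n-2})}{(1-abq^{n-1})(1-abcdq^{n+m-2})}.
\end{align*}
The last fraction is the factor acquired by $\pi_{n,m}$ when $a$ is replaced by $a/q$, which proves \eqref{2.6}. Thus $\cB^{[a]}$ multiplies the left side of \eqref{2.6} by $\mu_n$, and it multiplies $p_0$ by $\mu_0$. Adding these equations gives \eqref{2.5}.
\end{proof}

\section{Statement of the main result}\label{se3}

The data are an integer $k\ge1$, polynomials $\phi^{(1)},\dots,\phi^{(k)}$, and labels $\de_1,\dots,\de_k\in\{a,b,c,d\}$. Set $\psi^{(j)}_n=\phi^{(j)}(\la_n)/\xi^{\de_j}_n$. It is convenient to multiply all sequences by $\xi^a_n$, so we put
$$P_n=\xi^a_np_n,\qquad \rho^{(j)}_n=\xi^a_n/\xi^{\de_j}_n,\qquad
w^{(j)}_n=\xi^a_n\psi^{(j)}_n=\rho^{(j)}_n\phi^{(j)}(\la_n),$$
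with $P_n=0$ for $n<0$. If $\de_j=a$, let $\om^{(j)}_n=1$. If $\de_j=b$, let
$$\om^{(j)}_n=\frac{(bcq^{n-j+1},bdq^{n-j+1};q)_{j-1}\,(acq^{n-k+1},adq^{n-k+1};q)_{k-j}}{q^{n(k-1)}\,\rho^{(j)}_{n-j+1}} .$$
Here and below, the formulas for $\de_j=c$ or $d$ are obtained by interchanging $b$ with $\de_j$. With $\om_n=\om_n^{(1)}\cdots\om_n^{(k)}$ and $\Wr_n(y^{(1)},\dots,y^{(r)})=\det(y^{(j)}_{n-i+1})_{1\le i,j\le r}$, define
\begin{equation}\label{3.1}
\ph_n=\om_n\Wr_n(w^{(1)},\dots,w^{(k)},P),\qquad
\tau_n=\om_n\Wr_n(w^{(1)},\dots,w^{(k)}).
\end{equation}
Here $\tau_n$ and the coefficients of $P_n,\dots,P_{n-k}$ in $\ph_n$ are meromorphic functions of $n$, and terms containing $P_m$ with $m<0$ are omitted. Equivalently, $\ph_n=\chi_n\Wr_n(\psi^{(1)},\dots,\psi^{(k)},p)$ with $\chi_n=\om_n\xi^a_n\cdots\xi^a_{n-k}$, which is the definition in \cite[(3.2a), (3.5)]{I}. The hypotheses \cite[(3.6)]{I} read
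\begin{equation}\label{3.2}
\tau_{n-1}\ne0\quad\text{and}\quad \om_n/\om_{n-1}\in\Cset\setminus\{0\}\qquad\text{for all }n\in\Nset_0,
\end{equation}
and we assume them from now on. The coefficient of $P_n$ in $\ph_n$ is $(-1)^k\tau_{n-1}\,\om_n/\om_{n-1}$, so $\deg\ph_n=n$ and the $\ph_n$ form a basis of $\Cset[x]$.

We shall work with the matrix whose determinant is $\tau_s$. Let $J_s=\{s,s-1,\dots,s-k+1\}$ and
\begin{equation}\label{3.3}
T_s=\Big(\ka^{(j)}_{s,m}\,\phi^{(j)}(\la_m)\Big)_{m\in J_s,\ 1\le j\le k},
\qquad \ka^{(j)}_{s,m}=\om^{(j)}_s\rho^{(j)}_m ,
\end{equation}
so that $\tau_s=\det T_s$. If $\de_j=a$, then $\ka^{(j)}_{s,m}=1$. If $\de_j=b$, then $\rho^{(j)}_{i+1}/\rho^{(j)}_i=e_i/\eb_i$, where
$$e_i=\frac{(1-acq^i)(1-adq^i)}{aq^i},\qquad \eb_i=\frac{(1-bcq^i)(1-bdq^i)}{bq^i},$$
and for $m\in J_s$ we have
\begin{equation}\label{3.4}
\ka^{(j)}_{s,m}=q^{-k(k-1)/2}a^{k-j}b^{j-1}\prod_{i=s-k+1}^{m-1}e_i\ \prod_{i=m}^{s-1}\eb_i .
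\end{equation}
Indeed, for $m=s-j+1$ this is the definition of $\om^{(j)}_s$, and both sides are multiplied by $e_m/\eb_m$ when $m$ increases by one. Hence $\tau_s$ and the entries of $T_s$ are Laurent polynomials in $q^s$.

For $s\in\Nset_0$ the number $\om^{(j)}_s=\ka^{(j)}_{s,s}/\rho^{(j)}_s$ is finite, and it is nonzero for large $s$. By \eqref{3.2} it is nonzero for all $s\in\Nset_0$. Taking $s=0$ in \eqref{3.3}, we conclude that $w^{(j)}_m$ is finite for all integers $m\ge1-k$.

Finally, let $W$ be the span of the functions $\psi^{(1)}_\ga,\dots,\psi^{(k)}_\ga$. For a polynomial $h$ write $h_n=h(\la_{n-k/2})$. The two algebras of eigenvalues are
\begin{align*}
\fAz&=\{f(z+1/z): f\text{ is a polynomial and }f(\cL_\ga)W\subset W\},\\
\fAn&=\{h_n: h\text{ is a polynomial and }(h_n-h_{n-1})/\tau_{n-1}\in\Cset[q^n,q^{-n}]\}.
\end{align*}

\begin{Theorem}[{\cite[Theorem 3.1]{I}}]\label{th3.1}
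Let $f(z+1/z)\in\fAz$ and $h_n\in\fAn$. There are a difference operator $\cLh^f_n$ with coefficients independent of $z$ and a $q$-difference operator $\cBh^h_z$ with coefficients independent of $n$ such that, for all $n\in\Nset_0$,
\begin{subequations}\label{3.5}
\begin{align}
\cLh^f_n\,\ph_n&=f(z+1/z)\,\ph_n,\label{3.5a}\\
\cBh^h_z\,\ph_n&=h(\la_{n-k/2})\,\ph_n.\label{3.5b}
\end{align}
\end{subequations}
The operators $\cLh^f_n$ form a commutative algebra $\fDn$ isomorphic to $\fAz$, and the operators $\cBh^h_z$ form a commutative algebra $\fDz$ isomorphic to $\fAn$.
\end{Theorem}

The last assertion follows from \eqref{3.5}. A difference operator which annihilates the sequence $\ph_n$ is zero, because the $\ph_n$ are linearly independent. A $q$-difference operator which annihilates all $\ph_n$ annihilates $\Cset[x]$. It is therefore zero, because for generic $z$ the values of $x$ at the points $q^iz$ are distinct, and a polynomial can be prescribed at finitely many of them. So the operators in \eqref{3.5} are unique, and $f\mapsto\cLh^f_n$, $h\mapsto\cBh^h_z$ are algebra homomorphisms. They are injective since $\ph_n\neq0$ and $\la_{n-k/2}$ takes infinitely many values. It remains to prove \eqref{3.5a} and \eqref{3.5b}.

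\section{The difference equations in $n$}\label{se4}

We first set up the interpolation used for both equations. For a sequence $(y_n)_{n\ge1-k}$, let
$$(\cQ y)_n=\om_n\Wr_n(w^{(1)},\dots,w^{(k)},y),\qquad n\ge1.$$
This is a linear combination of $y_{n-k},\dots,y_n$ in which $y_n$ has a nonzero coefficient. We have $(\cQ P)_n=\ph_n$ and $\cQ w^{(j)}=0$.

For $s\in\Nset_0$ the matrix $T_s$ is invertible, and we define
\begin{equation}\label{4.1}
\La_{s,m}(n)=\sum_{j=1}^kw^{(j)}_n\,\om^{(j)}_s\,(T_s^{-1})_{j,m}\quad(m\in J_s),\qquad
\Pi_s(n)=\sum_{m\in J_s}\La_{s,m}(n)P_m .
\end{equation}
For $n\in J_s$ we have $w^{(j)}_n\om^{(j)}_s=(T_s)_{n,j}$, so $\La_{s,m}(n)$ is $1$ if $n=m$ and $0$ otherwise. Thus the $\La_{s,m}$ are the Lagrange basis of the span of the $w^{(j)}$ for the nodes $J_s$. The sequence $\Pi_s$ is a combination of the $w^{(j)}$ with coefficients in $\Cset[x]$, and
\begin{equation}\label{4.2}
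\Pi_s(n)=P_n\ \text{ for }n\in J_s,\qquad \cQ\,\Pi_s=0 .
\end{equation}

\begin{proof}[Proof of \eqref{3.5a}]
Let $r=\deg f$ and $\cM=\xi^a_n\,f(\cL_n)\,(\xi^a_n)^{-1}$. Then $\cM P=f(2x)P$. Since $f(\cL_\ga)W\subset W$, each $\cM w^{(j)}$ agrees for $n\ge r$ with a linear combination of $w^{(1)},\dots,w^{(k)}$. Fix $N\ge k+r$ and put $y=P-\Pi_{N-r-1}$. Then
$$f(2x)\,\ph_N=(\cQ\cM P)_N=(\cQ\cM y)_N ,$$
which is a combination of $y_{N-r-k},\dots,y_{N+r}$ with coefficients independent of $x$. The first $k$ of these terms vanish by \eqref{4.2}. The others are found successively from the equations $(\cQ y)_n=\ph_n$ for $n=N-r,\dots,N+r$. Hence $f(2x)\ph_N$ lies in the span of $\ph_{N-r},\dots,\ph_{N+r}$. For $N<k+r$ it lies in the span of $\ph_0,\dots,\ph_{N+r}$, by its degree. The coefficients of these expansions define the difference operator $\cLh^f_n$.
\end{proof}

\section{The $q$-difference equations in $z$}\label{se5}

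Throughout this section we fix $h_n\in\fAn$.

\subsection{Auxiliary facts}\label{ss5.1}

Choose $\theta\in\Cset$ with $q^\theta=q/(abcd)$. Direct substitution gives
\begin{equation}\label{5.1}
\la_{\theta-\ga}=\la_\ga,\qquad \mu_{\theta-\ga}=\mu_{\ga+1},\qquad
h_{\theta-\ga}=h_{\ga+k},\qquad e_{\theta-1-\ga}=\eb_\ga .
\end{equation}
We call a Laurent polynomial in $q^\ga$ even if it is preserved by the reflection $\ga\mapsto\theta-\ga$, and odd if it changes sign. In the variable $t=q^{\ga-\theta/2}$ the reflection is $t\mapsto1/t$. Moreover, $\la_\ga$ is a polynomial of degree one in $t+1/t$, and $\mu_{\ga+1}-\mu_\ga$ is a nonzero multiple of $t-1/t$. Therefore the even Laurent polynomials are the polynomials in $\la_\ga$, and the odd ones are their products with $\mu_{\ga+1}-\mu_\ga$.

For complex $m$ and $j=1,\dots,k$, define
\begin{equation}\label{5.2}
u^{(j)}_m=\sum_{s=m}^{m+k-1}(h_{s+1}-h_s)\,\ka^{(j)}_{s,m}\,(T_s^{-1})_{j,m}.
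\end{equation}
The sum runs over all $s$ such that $m\in J_s$.

\begin{Lemma}\label{le5.1}
There are polynomials $U_j$ such that $u^{(j)}_m=(\mu_{m+1}-\mu_m)\,U_j(\la_m)$.
\end{Lemma}

\begin{proof}
The entries of $\tau_sT_s^{-1}$ are Laurent polynomials in $q^s$ by Cramer's rule, and $\tau_s$ divides $h_{s+1}-h_s$. So $u^{(j)}_m$ is a Laurent polynomial in $q^m$, and we must show that it is odd.

Put $m^*=\theta-m$ and $s^*=\theta-s+k-1$. The map $m\mapsto m^*$ carries $J_s$ onto $J_{s^*}$. By \eqref{5.1}, the substitution $i\mapsto\theta-1-i$ turns the two products in formula \eqref{3.4} for $\ka^{(j)}_{s^*,m^*}$ into the two products for $\ka^{(j)}_{s,m}$, in the opposite order. Thus $\ka^{(j)}_{s^*,m^*}=\ka^{(j)}_{s,m}$, and this is trivially true if $\de_j=a$. Since also $\la_{m^*}=\la_m$, row $m^*$ of $T_{s^*}$ equals row $m$ of $T_s$, and therefore
$$(T_{s^*}^{-1})_{j,m^*}=(T_s^{-1})_{j,m}.$$
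Finally, $h_{s^*+1}=h_s$ and $h_{s^*}=h_{s+1}$ by \eqref{5.1}. Hence the term $s^*$ of $u^{(j)}_{m^*}$ is the negative of the term $s$ of $u^{(j)}_m$.
\end{proof}

\subsection{Construction of the operators}\label{ss5.2}

Let $V=\sum_{j=1}^kU_j\phi^{(j)}$. The following proposition completes the proof of Theorem \ref{th3.1}.

\begin{Proposition}\label{pr5.2}
There is a polynomial $R$ such that
\begin{equation}\label{5.3}
R(\la_n)=h_n-\mu_nV(\la_n),
\end{equation}
and equation \eqref{3.5b} holds with
\begin{equation}\label{5.4}
\cBh^h_z=R(\cB)+\sum_{j=1}^kU_j(\cB)\,\cB^{[\de_j]}\,\phi^{(j)}(\cB).
\end{equation}
\end{Proposition}

\begin{proof}
Since $\ka^{(j)}_{s,m}/\rho^{(j)}_m=\om^{(j)}_s$, formulas \eqref{4.1} and \eqref{5.2} give, for $m,n\in\Nset_0$,
\begin{equation}\label{5.5}
\sum_{j=1}^k\frac{w^{(j)}_nu^{(j)}_m}{\rho^{(j)}_m}=\sum_{s=m}^{m+k-1}(h_{s+1}-h_s)\,\La_{s,m}(n).
\end{equation}
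For $m=n$ this reads $(\mu_{n+1}-\mu_n)V(\la_n)=h_{n+k}-h_n$, that is,
$$h_n-\mu_nV(\la_n)=h_{n+k}-\mu_{n+1}V(\la_n).$$
This holds for all $n\in\Nset_0$, hence identically in $q^n$. By \eqref{5.1} it says that the left side is even, so $R$ exists.

Now apply \eqref{5.4} to $P_n=\rho^{(j)}_n\xi^{\de_j}_np_n$. By \eqref{2.3}, Lemmas \ref{le2.1} and \ref{le5.1}, and \eqref{5.3},
$$\cBh^h_zP_n=h_nP_n-\sum_{m=0}^{n-1}\sum_{j=1}^k\frac{w^{(j)}_nu^{(j)}_m}{\rho^{(j)}_m}\,P_m .$$
Substitute \eqref{5.5}. The terms with $s\ge n$ vanish, because for them $n$ is a node of $J_s$ different from $m$. Summing the remaining terms over $m$ first, and recalling that $P_m=0$ for $m<0$, we obtain
\begin{equation}\label{5.6}
\cBh^h_zP_n=h_nP_n-\sum_{s=0}^{n-1}(h_{s+1}-h_s)\,\Pi_s(n),\qquad n\in\Nset_0.
\end{equation}
For $n=0$ this is \eqref{3.5b}, since $\ph_0$ is a multiple of $P_0$. Fix $N\ge1$. We claim that
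\begin{equation}\label{5.7}
\cBh^h_zP_n=h_NP_n-\sum_{s=0}^{N-1}(h_{s+1}-h_s)\,\Pi_s(n)\qquad\text{for }N-k\le n\le N.
\end{equation}
Indeed, if $\max(n,0)\le s\le N-1$, then $n\in J_s$ and so $\Pi_s(n)=P_n$. For $n\ge0$ these terms of the sum add up to $(h_N-h_n)P_n$, and \eqref{5.7} reduces to \eqref{5.6}. For $n<0$ every term in \eqref{5.7} is zero.

Apply $\cQ$ to \eqref{5.7} at the index $N$. It commutes with $\cBh^h_z$, since it acts only on $n$, and it annihilates every $\Pi_s$ by \eqref{4.2}. The result is $\cBh^h_z\ph_N=h_N\ph_N$.
\end{proof}

\section{An example and remarks}\label{se6}

\begin{Example}\label{ex6.1}
Take generic parameters, $k=2$, $(\de_1,\de_2)=(a,b)$ and $\phi^{(1)}=\phi^{(2)}=1$. Then $\tau_s=(b/q)(\eb_{s-1}-e_{s-1})$ is a constant multiple of $\la_s-\la_{s-1}$, so $h_n=\la_{n-1}$ belongs to $\fAn$. Formulas \eqref{5.2} and \eqref{5.3} give
$$U_1=\frac{aq-b}{a-b},\qquad U_2=\frac{a-bq}{a-b},\qquad R(\la)=-\la+\text{const}.$$
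Since
$$U_1(1-az/q)(1-bz)+U_2(1-az)(1-bz/q)-(1-az)(1-bz)=q(1-az/q)(1-bz/q),$$
the operator \eqref{5.4} is $q\,\cB(a/q,b/q,c,d)$ plus a constant. Thus in this case $\ph_n$ is proportional to $p_n(x;a/q,b/q,c,d)$.
\end{Example}

\begin{Remark}\label{re6.2}
In \cite[Section 4]{I} it is also observed that $\cLh^f_n$ involves only the shifts $E_n^i$ with $|i|\le r=\deg f$. This is not part of Theorem \ref{th3.1}, and Section \ref{se4} leaves it open in the rows $r<N<k+r$. The same proof covers these rows once we know that $\cL^a_\ga=\xi^a_\ga\cL_\ga(\xi^a_\ga)^{-1}$ has finite coefficients and satisfies $\cL^a_mP_m=2xP_m$ at all integers $m\ge2-k$.

By \eqref{2.2} and \eqref{2.4}, the only denominators in $\cL^a_m$ are $1-abcdq^{2m-i}$ with $i=0,1,2$. Suppose that one of them vanishes for some $2-k\le m\le-1$. Then we may take $\theta=2m+1-i$, which is the sum of two distinct elements $m_1,m_2$ of $\{m-1,m,m+1\}\subset J_0$. By \eqref{3.4} and \eqref{5.1}, the rows $m_1$ and $m_2$ of $T_0$ coincide, contrary to $\tau_0\ne0$. So the coefficients are finite. The recurrence is trivial for $m<-1$. It holds for $m=-1$ because the coefficient of $E_m$ in $\cL^a_m$ contains the factor $1-q^{m+1}$.

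In particular, if $\cL_\ga W\subset W$, then the $\ph_n$ satisfy a three-term recurrence for all $n\in\Nset_0$.
\end{Remark}

\begin{Remark}\label{re6.3}
The passage from \eqref{5.6} to the eigenvalue equation uses only \eqref{4.2}. It applies to any polynomials $P_n$ of degree $n$, any numbers $h_n$, and any sequences $w^{(j)}$ with nonvanishing Casoratian. The Askey-Wilson polynomials and the divisibility condition in $\fAn$ are needed only to write the map \eqref{1.1} in the form \eqref{5.4}.
\end{Remark}

\end{document}
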